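\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\M{\mathcal M}
\def\W{\mathcal W}
\def\cH{\mathcal H}
\def\cE{\mathcal E}
\def\cR{\mathcal R}
\def\cT{\mathcal T}
\def\p{\partial}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{Quantitative approximation of formal CR-mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32H02, 32V20, 32V40, 13B40}
\keywords{Formal holomorphic map, Artin function, minimal CR-submanifold, D'Angelo type}

\begin{abstract}
Let $M$ be a minimal real-analytic generic submanifold and $M'$ a real-analytic set. We estimate the order $\alpha(k)$ to which a formal map must send $M$ into $M'$ in order to share its $k$-jet with a holomorphic map sending $M$ into $M'$. If the {\sc D'Angelo} type of $M'$ is at most $T$, then $\alpha(k)\le Tk+b$, and the slope is optimal. For instance, $\alpha(k)=2k+O(1)$ for strictly pseudoconvex targets of any dimension. If $M'$ is an arbitrary real-algebraic set, the mapping problem reduces, at the cost of a factor $2$ in the order, to a finite-dimensional family of holomorphic equations. This is a quantitative form of the approximation theorem of {\sc Meylan-Mir-Zaitsev}.
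\end{abstract}

\maketitle

\section{Introduction and results}

{\sc Artin}'s theorem \cite{A68} replaces a formal solution of a system of analytic equations by a convergent one with the same $k$-jet. Its strong form \cite{A69,W75} does the same for a solution that is correct only up to a sufficiently high order. The order required, as a function of $k$, is the Artin function of the system. Neither theorem applies to mappings between real submanifolds, whose equations involve the conjugates of the unknowns. Nevertheless, {\sc Meylan-Mir-Zaitsev} \cite{MMZ03} proved that every formal map sending a minimal real-analytic CR-submanifold into a real-algebraic set can be approximated by holomorphic maps with the same property.

In this paper we estimate the corresponding Artin function. Let $M\subset\C^N$, $N\ge1$, be a real-analytic generic submanifold, and let $M'=\{\rho'=0\}$, where $\rho'$ is an $\R^{d'}$-valued real-analytic function on an open subset of $\C^{N'}$. A formal holomorphic map $f\colon(\C^N,p)\to(\C^{N'},p')$ {\em sends $M$ into $M'$ up to order $\ell$} if $\rho'(f,\bar f)|_M$ has order $>\ell$ at $p$. We denote by $\alpha_{p,p'}(k)\in\N\cup\{\infty\}$ the least $\ell$ such that every such $f$ has the same $k$-jet at $p$ as a germ of a holomorphic map sending $M$ into $M'$. Genericity is no restriction, since a CR-submanifold has the same Artin function in $\C^N$ as in its intrinsic complexification.

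Our first result holds for all real-algebraic targets.

\begin{Thm}\label{alg}
Let $M$ be minimal at $p$, and let $N',D\ge1$. There exist an integer $b$ and a finite-dimensional vector space $E\subset\C\{Z-p\}$ with the following property. Let $\rho'$ be any polynomial map of degree at most $D$ in $Z'$ and at most $D$ in $\bar Z'$, let $\ell\ge0$, and let $f$ be a formal map at $p$ sending $M$ into $M'$ up to order $2\ell+b$. Then there is a finite system $G(Z,Z')$ of polynomials in $Z'$, of degree at most $D$ and with coefficients in $E$, such that:
\begin{enumerate}
\item[(i)] $G(Z,f(Z))$ has order $>\ell$ at $p$;
\item[(ii)] every formal solution $\tilde f$ of $G(Z,\tilde f(Z))=0$ sends $M$ into $M'$.
\end{enumerate}
\end{Thm}

Let $\beta(k)$ be the Artin function of the family of all systems $G$ of degree at most $D$ with coefficients in $E$. It is the least $\ell$ such that, for each of these systems, every formal $f$ with $\ord G(Z,f(Z))>\ell$ has the $k$-jet of a convergent solution.

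\begin{Cor}\label{algcor}
In the setting of Theorem {\rm\ref{alg}}, $\beta(k)$ is finite and
$$\alpha_{p,p'}(k)\le2\beta(k)+b$$
for all $k$, $\rho'$ and $p'$. If $D=1$, for instance if $M'$ is a hyperquadric of any signature, then $\alpha_{p,p'}(k)\le 2k+b_1$, where $b_1$ depends only on $M$, $p$ and $N'$.
\end{Cor}

The finiteness of $\alpha_{p,p'}$ contains \cite[Theorem 1.1]{MMZ03}. One cannot expect a linear bound for all targets. Indeed, if $M=\C^2$ and $M'$ is a complex variety, the problem is the classical one, for which {\sc Rond} \cite{R05} found nonlinear Artin functions. Our second result gives a linear bound, with the optimal slope, for real-analytic targets of bounded type. The {\em contact} of a nonconstant germ $\gamma\colon(\C,0)\to(\C^{N'},q)$ with $M'$ is $\ord\rho'(\gamma,\bar\gamma)/\ord(\gamma-q)$. The {\sc D'Angelo} {\em type} $\Delta(q)$ is the supremum of these numbers \cite{D82}.

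\begin{Thm}\label{sharp}
Let $M'$ be real-analytic, and let $T$ be a rational number such that $\Delta(q)\le T$ for all $q\in M'$.
\begin{enumerate}
\item[(i)] For any compact sets $A\subset M$ and $A'\subset M'$ there is an integer $b$ such that
$$\alpha_{p,p'}(k)\le Tk+b$$
for all $k\ge0$, all $p'\in A'$, and all $p\in A$ at which $M$ is minimal.
\item[(ii)] If $M$ is minimal at $p$ and some curve through $p'$ has contact $T'$ with $M'$, then $\alpha_{p,p'}(k)\ge T'k-b'$ for some $b'$ and all $k$.
\end{enumerate}
\end{Thm}

The type of a hypersurface is bounded near any point where it is finite \cite{D82}. Shrinking $M'$ around $p'$, we obtain at once:

\begin{Cor}
Let $M$ be minimal at $p$ and let $\Delta(p')<\infty$. If $\Delta$ is upper semicontinuous at $p'$, then
$$\lim_{k\to\infty}\alpha_{p,p'}(k)/k=\Delta(p').$$
If $M'$ is a real-analytic hypersurface and $d\rho'\ne0$, then $\alpha_{p,p'}$ is always bounded by a linear function. If moreover $M'$ is strictly pseudoconvex at $p'$, then $\alpha_{p,p'}(k)=2k+O(1)$.
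\end{Cor}

Thus the slope in this corollary does not depend on the source. The case of spheres shows also that the factor $2$ in Theorem \ref{alg} is optimal for $D=1$.

Previous work on maps of finite order of tangency is due to {\sc Baouendi-Rothschild-Zaitsev} \cite{BRZ01}. They approximate invertible maps at points in general position, without a bound on the order required. Formal equivalences at minimal points are approximated in \cite{BMR02}. {\sc Lamel-Mir} \cite{LM18} proved that formal maps from a minimal generic submanifold into a real-analytic set without complex curves converge. These two results concern maps that are tangent to infinite order. By an example of {\sc Kossovskiy-Shafikov} \cite{KS16}, minimality cannot be omitted for real-analytic targets even in that situation. We do not know of an earlier estimate of $\alpha_{p,p'}$ that is free of assumptions on the maps. Our constants $b$ are not effective, and we do not treat nonalgebraic targets that contain complex curves.

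The main novelty is Theorem \ref{main}, which says that a sum of products $a(Z,\bar Z)F(Z)\overline{H(Z)}$ on $M$ cannot cancel to high order, except because of linear relations of bounded complexity among the $F$'s or among the $H$'s. To express this we use ultraproducts, as in \cite{BDLD79}, and expand series of infinitely large order into Hahn series. The key step, Theorem \ref{ratio}, extends to Hahn series the theorem on ratios of \cite[\S4]{MMZ03}, from which we also take the argument with a shortest linear relation. Segre chains with a moving base point go back to \cite{Z97}, and propagating jets along them is a standard device (see e.g.\ \cite{BER99,LM22}). What is new here is the valuation argument of Lemma \ref{gauss}, which eliminates the base point.

After the preparations in \S\S\ref{not}--\ref{hahn}, we prove Theorem \ref{main} in \S\ref{tech}. Targets of bounded type are studied in \S\ref{type}, and the proofs are completed in \S\ref{proofs}.

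\section{Notation and definitions}\label{not}

\subsection{Ultrapowers and rings of power series}\label{rings}
Fix an ultrafilter on a set of indices $\nu$. The words ``almost all $\nu$'' refer to this ultrafilter, and $X^*$ denotes the ultrapower of a set $X$. Then $K:=\C^*$ is a field with a conjugation, whose fixed field is $\R^*$. We call the elements of $\Z\subset\Z^*$ {\em finite}. For $m\in\R^*$ and $m'\in\R^*\cup\{\infty\}$, we write $m\ll m'$ if $m'-m$ exceeds every finite integer. An element $F\in\C[[x]]^*$ has an order in $\N^*\cup\{\infty\}$. Its terms of finite degree form a series $\widehat F\in K[[x]]$. A bar over a series denotes conjugation of its coefficients.

Let $\mathcal O$ be the ring of functions holomorphic near a closed polydisc centered at the origin, possibly of dimension zero. Let $a_\nu$ be real points of this polydisc. Evaluation at the $a_\nu$ defines a homomorphism $\mathcal O\to K$. Consider a subring $B\subset K$ generated by its image and finitely many elements $b_i=(b_{i,\nu})$. Since $\mathcal O$ is Noetherian \cite{F67}, the ideal of relations among the $b_i$ over $\mathcal O$ is finitely generated. Hence, for almost all $\nu$, there is a homomorphism $B\to\C$ that induces evaluation at $a_\nu$ on $\mathcal O$ and sends $b_i$ to $b_{i,\nu}$. It transforms each $F\in B[[x]]$ into a series $F_\nu\in\C[[x]]$. The class of $(F_\nu)$ does not depend on the choice of $B$ or of its generators.

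We define $W[x]\subset K[[x]]$ to be the ring of all series $F$ that have their coefficients in some such $B$ and for which $F_\nu$ converges for almost all $\nu$. We often omit the variables. The map $F\mapsto(F_\nu)$ embeds $W[x]$ in $\C[[x]]^*$, preserves orders, and is a right inverse of $F\mapsto\widehat F$. In particular, {\em a nonzero element of $W$ has finite order, and an identity in $W$ gives an identity of convergent series for almost all $\nu$}.

The family $W$ is stable under conjugation, differentiation, composition, division by a coordinate, inversion of units, the implicit function theorem and Weierstrass division. Indeed, each of these operations can be performed after adjoining finitely many elements to $B$, and commutes with $F\mapsto F_\nu$. So $W$ is a Weierstrass system over $K$ in the sense of {\sc Denef-Lipshitz}, and its real elements form one over $\R^*$. The following therefore applies to both.

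\begin{Thm}[{\cite[Theorem 1.1 and Remark 1.3]{DL80}}]\label{artin}
The rings $W[x]$ are Noetherian. If $\Psi(x,y)$ is a system of series in $W$, then every formal solution $y(x)$ of $\Psi(x,y(x))=0$ with $y(0)=0$ agrees, up to any prescribed finite order, with a solution in $W$.
\end{Thm}

We shall also use the subring $W_0[x]\subset W[x]$ spanned over $K$ by $\C\{x\}$. It is stable under conjugation, differentiation and composition with convergent maps. Both $W$ and $W_0$ are stable under {\em extraction of coefficients}: if $\sum F_\mu x^\mu$ belongs to the family and $\eta\mapsto\mu(\eta)$ is an affine map with integer coefficients, then so does $\sum F_{\mu(\eta)}y^\eta$. Here $F_\mu:=0$ if $\mu$ has a negative entry.

\subsection{Complexification and Segre chains}\label{chains}
Let $M_\nu\subset\C^n_z\times\C^d_w=\C^N_Z$ be generic submanifolds, minimal at $0$, given by ${\rm Im}\,w=\varphi_\nu(z,\bar z,{\rm Re}\,w)$, where $\varphi\in W^d$ has order at least $2$. Their complexifications define a formal manifold $\M$ over $K$. With $\zeta=(\chi,\tau)$, it is given by $w=Q(z,\zeta)$, or equivalently by $\tau=\bar Q(\chi,Z)$, where $Q\in W^d$. Both $(Z,\chi)$ and $(z,\zeta)$ are coordinates on $\M$.

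In \S\S\ref{not}--\ref{tech}, the letter $\W$ stands for $W$. If $M_\nu$ does not depend on $\nu$, it may also stand for $W_0$; the maps constructed in this subsection are then convergent maps over $\C$. We write $\W[\M]$ for the ring $\W$ in either system of coordinates, and $\F:=\Frac\W[\M]$.

The vector fields $\p/\p\chi_i$ of the first system keep $Z$ fixed, and the vector fields $\p/\p z_i$ of the second keep $\zeta$ fixed. Compose the flows of all the $\p/\p z_i$ and then of all the $\p/\p\chi_i$, and repeat this $d+1$ times, with independent times $s=(s_1,\dots,s_l)$. Call the result $\Phi_s$. Up to a linear change of $s$, the $Z$-component of $\Phi_s(0)$ is the iterated Segre map of order $2d+1$. At a minimal point, the Segre maps of order at least $d+1$ have generic rank $N$ \cite{BER99,BER03}. The last $n$ flows move $\chi$ freely. Hence $s\mapsto\Phi_s(0)$ has generic rank $\dim\M$ for each $\nu$, and therefore over $K$.

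For $u\in\M$ and $t=(s,y)$, set
$$\Pi(u,t):=\Phi_{s-y}^{-1}(\Phi_s(u)).$$
This is a composition of $2l$ flows, whose times are linear coordinates in the $t$-space. Let $V(u,t)$ be its $Z$-component and $v(t):=V(0,t)$. Then $v(s,0)=0$. Differentiating $\Phi_{s-y}(\Pi(0,t))=\Phi_s(0)$ in $y$ at $y=0$, we see that $\p_yv(s,0)$ has generic rank $N$.

\begin{Lem}\label{theta}
There are an integer $q\ge1$ and a map $t=\theta(\sigma,Y,\xi)$ in $W$, of generic rank $2l$, such that $\theta(0)=0$ and $v\circ\theta=\sigma^qY$. Here $\sigma$ is one variable and $Y=(Y_1,\dots,Y_N)$.
\end{Lem}

\begin{proof}
Split $y=(y',y'')$ so that $J(s):=\p_{y'}v(s,0)$ is a square matrix with nonzero determinant, of order $a$ say. Choose $s^0\in\C^l$ at which the lowest homogeneous part of $\det J$ does not vanish. Put $q=2a+1$, $\xi=(\xi',\xi'')$ and
$$s=\sigma(s^0+\xi'),\qquad y'=\sigma^{a+1}\eta,\qquad y''=\sigma^q\xi''.$$
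Then $\det J(s)=\sigma^aU$ with $U$ a unit. Multiply the equation $v=\sigma^qY$ by the adjugate of $J(s)$ and divide by $\sigma^q$. The result has the form
$$U\eta+(\text{terms linear in }Y,\xi'')+\sigma\cdot(\cdots)=0,$$
and the implicit function theorem gives $\eta$. The map $\theta$ so obtained has generic rank $2l$, because $(s,y'',v)\circ\theta$ does.
\end{proof}

\begin{Lem}\label{descent}
{\rm(i)} If $g\in K[[Z]]$ and $g\circ v\in W$, then $g\in W$.

{\rm(ii)} If $x\in\Frac\W[t]$ and $dx\wedge dv_1\wedge\dots\wedge dv_N=0$, then $x=c\circ v$ for some $c\in\Frac\W[Z]$.
\end{Lem}

\begin{proof}
In (i) we have $g(\sigma^qY)\in W$, and it suffices to extract coefficients.

For (ii), recall that composition with $\theta$ is injective, and write $x\circ\theta=P/P'$ with $P,P'\in\W$. This ratio is annihilated by the commuting operators $\xi_i\p_{\xi_i}$ and $\sigma\p_\sigma-q\sum Y_i\p_{Y_i}$, since they annihilate $\sigma^qY$. Hence $(LP)P'=P(LP')$ for every polynomial $L$ in these operators. By interpolation, the projection $\pi$ onto a joint eigenspace coincides with such an $L$ up to any given order. So $(\pi P)P'=P(\pi P')$. Choose $\pi$ with $\pi P'\neq0$. Then
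$$\pi P=\xi^\mu\sigma^jP_1(\sigma^qY),\qquad \pi P'=\xi^\mu\sigma^jP'_1(\sigma^qY)$$
for some $\mu$ and some $j\in\Z$, where $P_1,P'_1\in\W[Z]$ by extraction of coefficients. Take $c=P_1/P'_1$.
\end{proof}

\section{Ratios of Hahn series}\label{hahn}

The goal of this section is to show that a ratio built from $\W[\M]$ and from arbitrary functions of $\zeta$, and which depends only on $Z$, belongs to $\Frac\W[Z]$.

\subsection{Hahn series}
For $j\in\Z^*$, let $H_j\subset\C(x)^*$ consist of the classes of families of rational functions that are homogeneous of degree $j_\nu$. Let $\cH_x$ be the set of formal sums $\sum_{j\in\Z^*}c_j$, with $c_j\in H_j$, whose support is well ordered. It is a field, namely the Hahn field with coefficients in $H_0$ and monomials $x_1^j$, and it contains $K[[x]]$. Partial derivatives act termwise. An element annihilated by some of them belongs to the Hahn field of the remaining variables.

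A nonzero $F\in\C[[x]]^*$, with homogeneous components $F_j$, has the {\em initial series}
$$\ini F:=\sum_{i\in\N}F_{\ord F+i}\in\cH_x .$$
This is the part of $F$ whose degrees lie in the class of $\ord F$ in the ordered group $\Z^*/\Z$. The map $\ini$ is multiplicative and is the identity on $W[x]$.

Let $x=\psi(y)=Ly+\psi'(y)$ be a formal submersion over $K$, with $L$ linear and $\ord\psi'\ge2$. For $c\in\cH_x$ put
$$c\circ\psi:=\sum_\mu\frac1{\mu!}(\p^\mu c)(Ly)\,\psi'(y)^\mu\in\cH_y,$$
the sum being over finite multiindices. The substitution $x=Ly$ makes sense because $L$ is surjective. The term of index $\mu$ raises degrees by at least $|\mu|$, so each degree receives finitely many contributions. By Taylor's formula, $c\mapsto c\circ\psi$ is an embedding of fields that obeys the chain rule and is compatible with composition of submersions. For $\psi$ in $W$ it commutes with $\ini$.

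In particular there is a field $\cH_\M$, independent of the coordinates, containing $\cH_Z$, $\cH_\zeta$ and $\F$. The subfield $\cH_Z$ is the common kernel of the $\p/\p\chi_i$, and $\cH_\zeta$ is that of the $\p/\p z_i$. The compositum $\F\cH_\zeta$ is stable under all the coordinate vector fields.

\subsection{Ratios that depend only on $Z$}

\begin{Thm}\label{ratio}
One has $\cH_Z\cap\F\cH_\zeta=\Frac\W[Z]$.
\end{Thm}

We begin with two lemmata.

\begin{Lem}\label{propag}
If $c\in\cH_Z\cap\F\cH_\zeta$, then $c\circ V$ belongs to the subfield of $\cH_{u,t}$ generated by $\W[u,t]$ and $\cH_u$.
\end{Lem}

\begin{proof}
Let $\cE$ be the field generated over $\F$ by $c$ and its derivatives in $Z$. It is stable under the coordinate vector fields, and it is generated over $\F$ by $\cE\cap\cH_Z$. We claim that it is also generated over $\F$ by $\cE\cap\cH_\zeta$.

Write $c=\sum\lambda_ia_i/\sum\lambda_ib_i$, with $\lambda_i\in\cH_\zeta$ and $a_i,b_i\in\W[\M]$. Then $(\lambda_i)$ is a solution of the linear system
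$$\sum_i\lambda'_i\,\p_z^\mu(b_ic-a_i)=0\qquad(\mu\in\N^n).$$
The coefficients of this system lie in $\cE$, and its space of solutions over $\cH_\M$ is stable under $\p_z$. So the reduced echelon basis of that space has entries in $\cE$. It is annihilated by $\p_z$, since the derivative of a basis vector is a solution with zeros in all pivot positions. Some basis vector $(\lambda'_i)$ satisfies $\sum\lambda'_ib_i\neq0$, because $(\lambda_i)$ does. Hence $c=\sum\lambda'_ia_i/\sum\lambda'_ib_i$ with $\lambda'_i\in\cE\cap\cH_\zeta$. The field generated over $\F$ by $\cE\cap\cH_\zeta$ thus contains $c$ and is stable under differentiation. This proves the claim.

Let $\Pi_j(u,t)$ be the composition of the first $j$ flows of $\Pi$. It is a submersion onto $\M$. The maps $\Pi_j$ and $\Pi_{j-1}$ have either the same $Z$-component or the same $\zeta$-component. By the claim, the field generated by $\W[u,t]$ and $\cE\circ\Pi_j$ is therefore independent of $j$. Now compare $j=0$ with $j=2l$.
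\end{proof}

We next regroup series according to their degree in $u$ alone. In what follows $H_j$ refers to the variables $u$. Let $\cT$ be the ring of sums $P=\sum_{j\in\Z^*}P_j$ with well ordered support and $P_j\in H_j\otimes_K\W[t]$. Expansion by total degree embeds $\cT$ in $\cH_{u,t}$, compatibly with differentiation. The ring $\cT$ contains $\cH_u$ and $\W[u,t]$.

For $P\neq0$, let $\val P$ be the least element of the support and $\lt P:=P_{\val P}$. Since $\C(u)^*\otimes_K\W[t]\subset\C(u)^*[[t]]$ is a domain, $\val$ extends to a valuation of $\Frac\cT$, and $\lt$ extends multiplicatively. Derivatives in $t$ do not decrease $\val$. On the other hand, the quotient rule shows that $\val\p_{u_i}x=\val x-1$ unless $\p_{u_i}\lt x=0$.

\begin{Lem}\label{gauss}
Let $0\neq c\in\cH_Z\cap\F\cH_\zeta$. Then $x:=c\circ V$ lies in $\Frac\cT$, $\val x=0$, and $\lt x\in\Frac\W[t]$.
\end{Lem}

\begin{proof}
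The first assertion follows from Lemma \ref{propag}. As $v$ has generic rank $N$, some $N\times N$ minor $\delta$ of $\p_tV$ satisfies $\delta(0,t)\ne0$, that is, $\val\delta=0$. By the chain rule, $dx$ is a linear combination of $dV_1,\dots,dV_N$. Cramer's rule gives
$$\delta\,\p_{u_i}x=\sum_j\delta_{ij}\,\p_{t_j}x,\qquad\delta_{ij}\in\W[u,t].$$
Thus $\val\p_{u_i}x\ge\val x$, and so $\p_{u_i}\lt x=0$ for all $i$. But $\lt x$ is homogeneous in $u$ of degree $\val x\in\Z^*\subset K$. Euler's identity therefore gives $\val x=0$.

Write $\lt x=\sum e_iP_i/\sum e_iP'_i$, where $P_i,P'_i\in\W[t]$ and the $e_i\in\C(u)^*$ are linearly independent over $K$. The field of constants of $\C(u)^*$ is $K$. By the Wronskian criterion, the $e_i$ remain independent over the $\p_u$-constants of any differential extension. Since $\sum e_i(P_i-P'_i\lt x)=0$, we get $P_i=P'_i\lt x$ for all $i$.
\end{proof}

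\begin{proof}[Proof of Theorem {\rm\ref{ratio}}]
Let $c$ and $x$ be as in Lemma \ref{gauss}. The part of degree zero of the identity $d_tx\wedge d_tV_1\wedge\dots\wedge d_tV_N=0$ is
$$d(\lt x)\wedge dv_1\wedge\dots\wedge dv_N=0.$$
By Lemma \ref{descent}(ii), $\lt x=c_0\circ v$ with $c_0\in\Frac\W[Z]$. Then $c-c_0\in\cH_Z\cap\F\cH_\zeta$, and $(c-c_0)\circ V$ has positive valuation. By Lemma \ref{gauss}, this forces $c=c_0$. The reverse inclusion is clear.
\end{proof}

\section{Main technical result}\label{tech}

\begin{Lem}\label{disjoint}
Let $c_i\in\cH_Z$ be linearly independent over $\Frac\W[Z]$, and let $c'_j\in\cH_\zeta$ be linearly independent over $\Frac\W[\zeta]$. Then the products $c_ic'_j$ are linearly independent over $\F$.
\end{Lem}

\begin{proof}
Suppose that the $c_i$ are dependent over $\F\cH_\zeta$. Take a shortest relation, with one coefficient equal to $1$. Its derivatives in $\chi$ are shorter relations, hence trivial. So its coefficients lie in $\cH_Z\cap\F\cH_\zeta$, and Theorem \ref{ratio} gives a contradiction. By conjugation, the $c'_j$ are likewise independent over $\F\cH_Z$, and in particular over $\F$. Now a relation $\sum_i(\sum_ja_{ij}c'_j)c_i=0$ with $a_{ij}\in\F$ implies first $\sum_ja_{ij}c'_j=0$, and then $a_{ij}=0$.
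\end{proof}

\begin{Thm}\label{main}
Let $F=(F_1,\dots,F_r)$ with $F_i\in\C[[Z]]^*$, and let $a(X,Y)$ be a bilinear form in $r+r$ variables with coefficients in $\W[\M]^{d'}$. There are linear forms $e_1(X),\dots,e_r(X)$, with coefficients in $\W[Z]$ and independent over $\Frac\W[Z]$, with the following property. Write
\begin{equation}\label{decomp}
a(X,Y)=\sum_{i,j}c_{ij}\,e_i(X)\,\bar e_j(Y),\qquad c_{ij}\in\F^{d'},
\end{equation}
where the coefficients of $\bar e_j$ are evaluated at $\zeta$. If $m\in\R^*$ and $m\ll\ord a(F(Z),\bar F(\zeta))$ on $\M$, then
$$m\ll\ord e_i(F)+\ord e_j(F)\qquad\text{whenever }c_{ij}\neq0 .$$
\end{Thm}

\begin{proof}
To a linear form $e$ over $\Frac\W[Z]$ attach the class of $\ord e(F)$ in $(\Z^*/\Z)\cup\{\infty\}$. Nonzero scalars have finite order. So the forms whose class is at least a given one make up a vector subspace, and these subspaces form a finite flag. Choose a basis $e_1,\dots,e_r$ adapted to this flag, and clear denominators.

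The series $\ini e_i(F)$, for those $i$ with $e_i(F)\neq0$, are independent over $\Frac\W[Z]$. Indeed, a relation among them splits according to the classes of the degrees. A nontrivial relation within one class would give a nontrivial combination of the $e_i$ of that class having a larger class, contrary to the choice of the basis.

Fix a component of $a$, substitute $(F,\bar F)$ in \eqref{decomp}, and clear the denominators of the $c_{ij}$. Among the nonzero terms, consider those whose order lies in the least class. The part of the sum with degrees in that class is the sum of $c_{ij}\ini e_i(F)\,\ini\bar e_j(\bar F)$ over these terms. It is not zero, by Lemma \ref{disjoint}. Hence the order of this component of $a(F,\bar F)$ exceeds the order of any one term by at most a finite amount. The theorem follows.
\end{proof}

\section{Targets of bounded type}\label{type}

In this section $\W=W$. We consider $\rho'(Z',\zeta')\in W^{d'}$ such that, for almost all $\nu$, the function $\rho'_\nu(Z',\bar Z')$ is real and defines a germ $M'_\nu$ at $0$ of type at most $T$ at all points near $0$. We fix an integer $m\ge T$. A {\em solution} is a map $g\in K[[Z]]^{N'}$ such that $g(0)=0$ and $\rho'(g(Z),\bar g(\zeta))=0$ on $\M$.

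\subsection{Solutions belong to $W$}
The next proposition and its proof adapt the convergence theorem of {\sc Lamel-Mir} \cite{LM18} to the family $W$.

\begin{Pro}\label{inW}
Every solution $g$ belongs to $W[Z]^{N'}$.
\end{Pro}

Consider the ring of all series $\Psi(Z,\chi,Z',\Lambda(\zeta))$ on $\M\times K^{N'}$, where $\Psi\in W$ and $\Lambda$ is any formal map over $K$ with $\Lambda(0)=0$. It is stable under $\p_\chi$ and $\p_{Z'}$. Let $\cR$ be the ideal of its elements that vanish for $Z'=g(Z)$. This ideal is stable under $\p_\chi$. Let $r$ be the rank, over $\Frac K[[Z,\chi]]$, of the vectors $\p_{Z'}S$, $S\in\cR$, evaluated at $Z'=g(Z)$.

\begin{Lem}\label{fullrank}
One has $r=N'$.
\end{Lem}

\begin{proof}
Suppose that $r<N'$. After renumbering, there are $S_1,\dots,S_r\in\cR$ whose Jacobian $J$ with respect to $Z'_1,\dots,Z'_r$ is nonzero along $g$. The formal implicit function theorem over $\Frac K[[Z,\chi]]$ gives a curve $\gamma(\lambda)=\sum_{i\ge1}\gamma_i\lambda^i$ such that $S_j(g+\gamma)=0$ for $j\le r$, and whose last $N'-r$ components are $(\lambda,0,\dots,0)$.

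For $S\in\cR$, let $S'$ be the Jacobian of $(S_1,\dots,S_r,S)$ with respect to $Z'_1,\dots,Z'_{r+1}$. Then $S'\in\cR$ by the definition of $r$, and
$$S'(g+\gamma)=J(g+\gamma)\,\frac{d}{d\lambda}S(g+\gamma).$$
Induction on the order in $\lambda$ shows that all elements of $\cR$ vanish on $g+\gamma$. In particular the $\p_\chi S_j$ do, so differentiating $S_j(g+\gamma)=0$ gives $\p_\chi\gamma=0$. Thus the $\gamma_i$ have entries in $\Frac K[[Z]]$. After multiplying $\lambda$ by a suitable nonzero series in $Z$, we may assume that $\gamma_1,\dots,\gamma_m$ are power series vanishing at $0$, with $\gamma_1\ne0$.

The components of $\rho'(Z',\bar g(\zeta))$ lie in $\cR$, so $\rho'(g+\gamma(\lambda),\bar g)=0$. By conjugation, $\rho'(g,\bar g+\bar\gamma(\bar\lambda))=0$. Hence the coefficients of $\bar\lambda^j$, $j\le m$, in $\rho'(Z',\bar g+\bar\gamma(\bar\lambda))$ lie in $\cR$. They vanish on $g+\gamma$, and we obtain
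\begin{equation}\label{curve}
\rho'(g+\gamma(\lambda),\bar g+\bar\gamma(\bar\lambda))\equiv0\pmod{(\lambda,\bar\lambda)^{m+1}}.
\end{equation}

Use the real coordinates $x=({\rm Re}\,z,{\rm Im}\,z,{\rm Re}\,w)$ on $\M$. Then \eqref{curve} is a finite real system of equations in $W$ for the real and imaginary parts of $g,\gamma_1,\dots,\gamma_m$, regarded as series in $x$. By Theorem \ref{artin} over $\R^*$, it has a solution in $W$ with $\gamma_1\ne0$. Specialize to an index $\nu$, and evaluate at a small real $x$ where $\gamma_1\neq0$. We get a curve through a point of $M'_\nu$ with contact at least $m+1>T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{inW}}]
Let $t_1,\dots,t_{2l}$ be the times of the flows in $\Pi$, and put $Y:=g\circ v$. We prove by induction on $j$ that all Taylor coefficients of $Y$ with respect to $t_{j+1},\dots,t_{2l}$ lie in $W[t_1,\dots,t_j]$. The case $j=0$ is trivial, and the case $j=2l$ gives the proposition by Lemma \ref{descent}(i). Assume the assertion for $j-1$, and write $t=(t',t_j,t'')$.

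There is a map $\omega(t)$ in $W$ such that $(v,\omega)\in\M$ and $\omega(t',t_j,0)$ does not depend on $t_j$. If the $j$-th flow keeps $\zeta$ fixed, take the $\zeta$-component of $\Pi(0,t)$. Otherwise $v(t',t_j,0)$ does not depend on $t_j$, and we take $\omega=(0,\bar Q(0,v))$.

By Lemma \ref{fullrank}, some $N'$ elements of $\cR$ have a nonzero Jacobian along $g$. Since $v$ has generic rank $N$, some $\chi$-derivative of this Jacobian is nonzero at $(v,\omega)$. That derivative is a sum of Jacobians of elements of $\cR$. So we may choose $S=(S_1,\dots,S_{N'})$ in $\cR$ such that $\det\p_{Z'}S(v,\omega,Y)\neq0$. Let $e$ be the order of this determinant in $t''$, and fix $k>e$.

Expand each $\Lambda(\omega)$ around $\omega(t',0,0)$. Modulo $(t'')^{k+1}$, this expresses $S(v,\omega,Z')$ as $\Psi(t,Z',\Lambda'(t'))$, where $\Psi$ is in $W$ and $\Lambda'$ is a formal map vanishing at $0$. Thus
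\begin{equation}\label{trunc}
\Psi(t,Y(t),\Lambda'(t'))\equiv0\pmod{(t'')^{k+1}}.
\end{equation}
By the induction hypothesis, the coefficients of \eqref{trunc} with respect to $(t_j,t'')$ are equations in $W$ for the unknown $\Lambda'(t')$. Finitely many of them generate all the others. By Theorem \ref{artin}, we may therefore replace $\Lambda'$ by a map in $W$ that agrees with it to high order and still satisfies \eqref{trunc}.

Next regard \eqref{trunc} as a finite system for the $t''$-coefficients of $Y$ of degree at most $k$. Theorem \ref{artin} gives a solution $\tilde Y\in W[t]^{N'}$ that agrees with $Y$ to high order. Subtracting the two congruences gives
$$L\cdot(Y-\tilde Y)\equiv0\pmod{(t'')^{k+1}},$$
where the matrix $L$ agrees with $\p_{Z'}\Psi(t,Y,\Lambda')$ to high order. If both approximations are close enough, $\det L$ has order at most $e$ in $t''$. Hence $Y\equiv\tilde Y$ modulo $(t'')^{k+1-e}$. As $k$ is arbitrary, the induction is complete.
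\end{proof}

\subsection{Perturbations of infinitely large order}

\begin{Pro}\label{loj}
Let $g\in W[Z]^{N'}$ be a solution, and let $h\in(\C[[Z]]^*)^{N'}$ be nonzero, of order $\kappa\gg0$. Then, on $\M$, one cannot have
$$T\kappa\ll\ord\rho'(g+h,\bar g+\bar h).$$
\end{Pro}

\begin{proof}
Suppose the contrary. Let $a(X,Y)$ be the part of the Taylor series of $\rho'(g+X,\bar g+Y)$ of degree at most $m$ in each of $X$ and $Y$. Its coefficients lie in $W[\M]$. The remainder has order at least $(m+1)\kappa\gg T\kappa$ at $(h,\bar h)$, so $T\kappa\ll\ord a(h,\bar h)$.

Apply Theorem \ref{main} to the monomials $F=(h^\mu)_{|\mu|\le m}$. We obtain polynomials $e_i\in W[Z][X]$ and a decomposition \eqref{decomp} such that
\begin{equation}\label{pairs}
T\kappa\ll\ord(e_ie_j)(h)\qquad\text{whenever }c_{ij}\neq0 .
\end{equation}
Put $\F_0:=\Frac W[Z]$, and let $I$ be the ideal generated by these products $e_ie_j$ in the local ring $R:=\F_0[X]_{(X)}$. Since $\kappa\gg0$, every element of $R$ can be evaluated at $h$, and the order of the result is bounded below by a finite integer.

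Write $T=m_1/m_2$ with positive integers $m_1,m_2$, and assume, say, that $\ord h_1=\kappa$. Then $X_1^{m_1}$ is not integral over $I^{m_2}$. Indeed, by \eqref{pairs}, the leading term of an equation of integral dependence would have smaller order at $h$ than all the other terms. In a Noetherian local domain, an element is integral over an ideal if it belongs to its extension to every dominating discrete valuation ring \cite[Theorem 6.8.3]{HS06}. So there is a discrete valuation centered at $(X)$ whose value on $I$ exceeds $T$ times its value on $X_1$. The completion of its valuation ring is a power series ring in one variable $\lambda$ over an extension field of $\F_0$. We thus get a formal curve $X=\gamma(\lambda)$ over that field, of order $k\ge1$, such that
$$\ord e_i(\gamma)+\ord e_j(\gamma)>Tk\qquad\text{whenever }c_{ij}\ne0 .$$

Put $k_i:=\min(\ord e_i(\gamma),\lfloor Tk\rfloor+1)$. The conditions $\ord\gamma=k$ and $\ord e_i(\gamma)\ge k_i$ follow from a finite system of polynomial equations and one inequation, satisfied by finitely many coefficients of $\gamma$. This system is defined over a finitely generated $\C$-subalgebra $R_0\subset W[Z]$, and is solvable in an extension of $\Frac R_0$. By Chevalley's theorem there is a nonzero $\delta\in R_0$ such that it remains solvable, in $\C$, under every homomorphism $R_0\to\C$ that does not annihilate $\delta$.

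For almost all $\nu$, we obtain such a homomorphism by specializing to $\nu$ and evaluating at a point $Z_0\in M_\nu$ close to $0$. Since $M_\nu$ is generic, $Z_0$ can be chosen so that neither $\delta_\nu$ nor the denominators of the $c_{ij,\nu}$ vanish there. Let $\gamma$ now denote the resulting complex polynomial curve, and let $q:=g_\nu(Z_0)\in M'_\nu$. By \eqref{decomp},
$$\rho'_\nu(q+\gamma,\overline{q+\gamma})=\sum c_{ij,\nu}(Z_0,\bar Z_0)\,e_{i,\nu}(Z_0,\gamma)\,\overline{e_{j,\nu}(Z_0,\gamma)}+O(|\gamma|^{m+1}).$$
The right-hand side has order greater than $Tk$. This contradicts $\Delta(q)\le T$.
\end{proof}

\section{Proofs of Theorems \ref{alg} and \ref{sharp}}\label{proofs}

\begin{proof}[Proof of Theorem {\rm\ref{alg}}]
We may assume that $p=0$. Replacing the components of $\rho'$ by a basis of their span and adding zeros, we may also assume that $d'$ depends only on $N'$ and $D$. Suppose that every pair $\nu=(E,b)$ admits a counterexample $(\rho'_\nu,\ell_\nu,f_\nu)$. Take an ultrafilter on the set of these pairs that contains all the sets $\{(E,b):E\supset E_0,\ b\ge b_0\}$. Take $\mathcal O=\C$, $M_\nu=M$ and $\W=W_0$.

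The polynomial $\rho'=(\rho'_\nu)$ is a bilinear form, with coefficients in $K^{d'}$, in the monomials $Z'^\mu$ and $\zeta'^\mu$ with $|\mu|\le D$. Moreover $2\ell\ll\ord\rho'(f,\bar f)$ on $\M$. Apply Theorem \ref{main} to $F=(f^\mu)_{|\mu|\le D}$, and regard the $e_i$ as polynomials in $Z'$. Let $G$ consist of those $e_i$ for which $\ord e_i(Z,f(Z))>\ell$.

If $c_{ij}\neq0$, then $e_i$ or $e_j$ belongs to $G$. Clearing denominators in \eqref{decomp}, we find a nonzero $\delta\in W_0[\M]$ such that the components of $\delta\rho'(Z',\zeta')$ lie in the ideal of $W_0[\M][Z',\zeta']$ generated by $G(Z,Z')$ and $\bar G(\zeta,\zeta')$. For almost all $\nu$, this identity specializes with $\delta_\nu\ne0$, and so $G_\nu$ has properties (i) and (ii). Finally, the coefficients of $G$ lie in the $K$-span of a finite-dimensional space $E_0\subset\C\{Z\}$. Hence those of $G_\nu$ lie in $E_0$. Since $E_0\subset E$ for almost all $\nu$, this is a contradiction.
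\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{algcor}}]
Only the $\C$-span of a system $G$ matters, so we may fix the number of equations. Suppose that $\beta(k)=\infty$. Then for each $\nu\in\N$ there are $G_\nu$ and $f_\nu$ with $\ord G_\nu(Z,f_\nu)>\nu$, such that $f_\nu$ does not have the $k$-jet of a convergent solution. For a nonprincipal ultrafilter, $\widehat f$ is a formal solution of $G$ over $K$. Theorem \ref{artin}, applied after subtracting $\widehat f(0)$, gives a solution in $W$ with the same $k$-jet. Its specializations yield a contradiction. So $\beta(k)$ is finite, and $\alpha_{p,p'}(k)\le2\beta(k)+b$ by Theorem \ref{alg}.

For $D=1$, write $G(Z,Z')=L(Z)\cdot(Z',1)$, where $L$ is a matrix with entries in $E$. We claim that there is an integer $e$, independent of $L$, such that the module of initial forms of the image of $L$ is generated in degrees at most $e$. The matrices $L$ form an affine space. Let $B$ be the coordinate ring of an irreducible subvariety of it, and consider the cokernel of the universal matrix over $B[[Z]]$. Its associated graded module, for the ideal $(Z)$, is finite over $B[Z]$. By generic freeness it becomes $B$-flat after inverting one element of $B$, and its formation then commutes with specialization. This gives a bound $e$ on a dense open part of the subvariety. Noetherian induction proves the claim.

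If $\ord L\cdot(f,1)>k+e$, the claim gives $L\cdot(f,1)=L\cdot(h,h_0)$ with $\ord(h,h_0)>k$. Then $(f-h)/(1-h_0)$ is a formal solution with the same $k$-jet as $f$. By \cite{A68} we get $\beta(k)\le k+e$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{sharp}}]
Suppose that (i) fails. Then for each $\nu\in\N$ there are a minimal point $p_\nu\in A$, a point $p'_\nu\in A'$, an integer $k_\nu$, and a formal map $f_\nu$ with the following properties. It sends $M$ into $M'$ up to order $\lceil Tk_\nu\rceil+\nu$, and no holomorphic map sending $M$ into $M'$ has the same $k_\nu$-jet at $p_\nu$.

We may assume that $(p_\nu,p'_\nu)$ converges. Let $a_\nu$ be its real coordinates, centered at the limit. The Taylor coefficients at $p_\nu$ and $p'_\nu$ of the defining functions of $M$ and $M'$ are the values at $a_\nu$ of functions holomorphic near a fixed polydisc. Choose a nonprincipal ultrafilter. After translations and linear changes of coordinates, the germs $(M,p_\nu)$ and $(M',p'_\nu)$ are then as in \S\ref{chains} and \S\ref{type}.

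For $f=(f_\nu)$ and $k=(k_\nu)$ we have $Tk\ll\ord\rho'(f,\bar f)$. In particular $g:=\widehat f$ is a solution, and it belongs to $W$ by Proposition \ref{inW}. For almost all $\nu$, the map $g_\nu$ is holomorphic and sends $M$ into $M'$. By the choice of $f_\nu$, the difference $h:=f-g$ is therefore nonzero and has order $\kappa\le k$. Also $\kappa\gg0$, because $\widehat h=0$. Thus $T\kappa\ll\ord\rho'(g+h,\bar g+\bar h)$, contrary to Proposition \ref{loj}. This proves (i).

For (ii), take $p=0$ and $p'=0$. The orders of the nonconstant holomorphic germs sending $(M,0)$ into $(M',0)$ are bounded. Otherwise a sequence of them would contradict Proposition \ref{loj} with $g=0$. Let $\gamma$ be a curve of order $e$ with $\ord\rho'(\gamma,\bar\gamma)=e'=T'e$. The map $Z\mapsto\gamma(Z_1^j)$ has order $je$ and sends $M$ into $M'$ up to order $je'-1$. For large $j$, no holomorphic map sending $M$ into $M'$ has the same $je$-jet, since such a map would have order $je$. Hence $\alpha_{0,0}(je)\ge je'$ for large $j$. As $\alpha_{0,0}$ is nondecreasing, (ii) follows.
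\end{proof}

\end{document}
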